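\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\imp}{\rightarrow}
\newcommand{\eq}{\leftrightarrow}
\newcommand{\Dia}{\Diamond}
\newcommand{\RML}{\mathbf{RML}}
\newcommand{\BA}{\mathcal{B}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\Gm}{\mathcal{G}}

\begin{document}

\title{Refinement Modal Logic:\\ A Short Proof of Soundness and Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Refinement modal logic extends multi-agent modal logic with quantifiers over the refinements of a model. Bozzelli, van Ditmarsch, French, Hales and Pinchinat gave it a sound and complete axiomatization. We give a short, self-contained proof of their theorem, for the same axioms. Soundness takes one model construction. Completeness takes one induction, which shows that the finite Boolean algebras of formulas of bounded modal depth are closed under the quantifiers and have satisfiable atoms. Neither the disjunctive normal form theorem nor the completeness of $\mathbf K$ is used. We also treat the refinement $\mu$-calculus. Its axioms need two corrections, after which a short game argument proves the fixed-point axioms sound, and completeness follows, for any finite number of agents.
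\end{abstract}

\section{Introduction}

A refinement of a Kripke model for an agent $a$ is obtained by duplicating states and then deleting some $a$-arrows. In \emph{refinement modal logic} the formula $\exists_a\phi$ says that $\phi$ holds in some such refinement. The main theorem of Bozzelli et al.\ \cite[Theorem 38]{rml} is that their axiomatization $\RML$ is sound and complete for this logic.

Their soundness proof treats three interaction axioms in turn. Their completeness proof is an induction on the number of quantifiers. At each step, the formula under an innermost quantifier is put in disjunctive form by an imported normal form theorem, and a second induction pushes the quantifier through it. When no quantifier is left, the completeness of the modal logic $\mathbf K$ is invoked.

We replace this rewriting by one observation: \emph{modulo provable equivalence, the formulas of modal depth at most $n$ over finitely many variables form a finite Boolean algebra whose atoms already have the shape that the axioms require.} As $\exists_a$ distributes over disjunction, it is enough to apply it to these atoms, which we call types.

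\begin{quote}\em
For example, take one agent and one variable $p$. The types of depth $0$ are $p$ and $\neg p$. There are eight types of depth $1$. Each gives the value of $p$ and the exact set of values that $p$ takes at successors. One is $p\wedge\Dia p\wedge\Box p$. The axioms turn $\exists(p\wedge\Dia p\wedge\Box p)$ into $p\wedge\Dia p$, which is the disjunction of two of the eight types. The same happens for the other seven. So $\exists$ maps the algebra of depth $1$ into itself, and then no nesting of quantifiers and negations can lead out of that algebra.
\end{quote}

The induction that proves this for every depth also gives every type a model, and completeness follows at once. Thus both imported theorems disappear, and so does the induction on quantifiers. The three soundness arguments become one, and the construction in that argument also supplies the models for the types.

The single-agent logic was axiomatized in \cite{fel}. More recently, van Ditmarsch, French, Galimullin and Kuijer \cite{sim} gave simpler reduction axioms for the quantifier that refines all agents simultaneously. Their axiom {\bf RQ4} is the counterpart of our Proposition~\ref{prop:cover}. We keep the original axioms, with a quantifier for each agent. An algebraic semantics for the logic, developed through duality and action models, is given in \cite{alg}. Types, and their use in proving $\mathbf K$ complete, are due to Fine \cite{fine}; see Ghilardi \cite{ghilardi} for the algebraic view and Moss \cite{moss} for the cover notation. Bounded depth has also been used to eliminate bisimulation quantifiers \cite{visser,fang}. Our contribution is to run Fine's argument directly in $\RML$, where it disposes of the refinement quantifiers as well.

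Bozzelli et al.\ also axiomatize the single-agent refinement $\mu$-calculus. Their soundness proof goes through bisimulation quantifiers, relativization, a limit of models and a transfinite induction. Xing \cite{xing} treats a multi-agent variant with tableaux. We instead read the required refinement off a winning strategy, in the manner of Janin and Walukiewicz \cite{jw} and of D'Agostino and Hollenberg \cite{dh}. This part, unlike the main theorem, relies on standard results about the $\mu$-calculus. It also concerns a corrected system, because the one printed in \cite{rml} has invalid instances.

\paragraph*{Overview of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ref} contains the model construction. Section~\ref{sec:rml} proves the main theorem. Section~\ref{sec:mu}, on which nothing before it depends, deals with fixed points.

\section{Technical preliminaries}\label{sec:prelim}

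Let $A$ be a finite set of agents and $P$ a countable set of propositional variables.

\paragraph{Structures}
A \emph{model} $M=(S,R,V)$ has a set of states $S$, a relation $R_b\subseteq S\times S$ for each $b\in A$, and a valuation $V:P\to\mathcal P(S)$. The set of $b$-successors of $s$ is $sR_b$, and $M_s$ is the model $M$ with \emph{point} $s$. An \emph{$a$-refinement} from $M$ to $N$ is a relation $Z$ between their states such that, whenever $uZv$:
\begin{description}
\item[atoms] $u$ and $v$ satisfy the same variables;
\item[back] for every agent $b$ and $v'\in vR^N_b$ there is a $u'\in uR^M_b$ with $u'Zv'$;
\item[forth] for every agent $b\neq a$ and $u'\in uR^M_b$ there is a $v'\in vR^N_b$ with $u'Zv'$.
\end{description}
If $sZt$ for such a $Z$, we write $M_s\succeq_a N_t$ and also call $N_t$ an $a$-refinement of $M_s$.

\paragraph{Refinement modal logic}
Formulas are given by
\[ \phi ::= p \mid \neg\phi \mid (\phi\wedge\phi) \mid \Box_a\phi \mid \forall_a\phi \qquad (p\in P,\ a\in A), \]
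with the usual abbreviations, including $\Dia_a=\neg\Box_a\neg$ and $\exists_a=\neg\forall_a\neg$. The semantics is the usual one, extended by
\[ M_s\models\forall_a\phi \quad\text{iff}\quad N_t\models\phi \text{ for all } N_t \text{ with } M_s\succeq_a N_t . \]
A formula is \emph{valid} if it is true in all pointed models.

\paragraph{Covers}
For a finite set $\Phi$ of formulas, $\Dia_b\Phi$ and $\exists_a\Phi$ are the sets obtained by prefixing each member. The \emph{cover} $\nabla_b\Phi$ abbreviates $\Box_b\bigvee\Phi\wedge\bigwedge\Dia_b\Phi$, where $\bigvee\emptyset=\bot$ and $\bigwedge\emptyset=\top$. An $a$-refinement may discard $a$-successors, so we also need the cover with the box for $a$ removed:
\[ \nabla^a_b\Phi \;=\; \begin{cases} \bigwedge\Dia_a\Phi & \text{if } b=a,\\ \nabla_b\Phi & \text{if } b\neq a. \end{cases} \]

\section{Refinement}\label{sec:ref}

Suppose that a family $\Fam_b$ of pointed models is given for each agent $b$. To \emph{glue} these families, take the disjoint union of all their members and add a new state $r$, the \emph{root}, with any desired valuation. The $b$-successors of $r$ are the points of the members of $\Fam_b$. By the next lemma, these points satisfy the same formulas as before.

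\begin{lemma}\label{lem:gen}
If $M$ is the restriction of $N$ to a set of states closed under successors, then $M_u$ and $N_u$ satisfy the same formulas, for every state $u$ of $M$.
\end{lemma}
\begin{proof}
An $a$-refinement from $M$ to a model $O$ is also one from $N$ to $O$, and one from $N$ to $O$ restricts to one from $M$ to $O$. So $M_u$ and $N_u$ agree on every formula $\forall_a\phi$. They have the same valuation and successors, and the claim follows by induction on formulas.
\end{proof}

\begin{proposition}\label{prop:cover}
For all $a\in A$, $B\subseteq A$ and finite sets of formulas $\Phi_b$, the following is valid:
\[ \exists_a\bigwedge_{b\in B}\nabla_b\Phi_b \;\eq\; \bigwedge_{b\in B}\nabla^a_b\,\exists_a\Phi_b . \]
\end{proposition}
\begin{proof}
Suppose that $M_s\succeq_a N_t$ and $N_t\models\nabla_b\Phi_b$. Every $\phi\in\Phi_b$ holds at a $b$-successor of $t$, so by {\bf back} $\exists_a\phi$ holds at a $b$-successor of $s$. If $b\neq a$, then by {\bf forth} every $b$-successor of $s$ is refined by a $b$-successor of $t$, and therefore satisfies some member of $\exists_a\Phi_b$. Hence $M_s\models\nabla^a_b\exists_a\Phi_b$.

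Conversely, let $M_s$ satisfy the right-hand side. For $b\in B$, and for every pair $(u,\phi)\in sR_b\times\Phi_b$ with $M_u\models\exists_a\phi$, put into $\Fam_b$ an $a$-refinement of $M_u$ that satisfies $\phi$. For $b\notin B$, let $\Fam_b$ consist of the $M_u$ with $u\in sR_b$, each regarded as a refinement of itself. Glue these families under a root $r$ with the valuation of $s$.

For $b\in B$, every $\phi\in\Phi_b$ occurs in one of the pairs, because $M_s\models\Dia_b\exists_a\phi$. So $r$ satisfies $\nabla_b\Phi_b$. Now take the union of $\{(s,r)\}$ and the refinement relations of all the members. At $(s,r)$, {\bf back} holds because each member of $\Fam_b$ comes from some $u\in sR_b$. For $b\neq a$, {\bf forth} holds because each $u\in sR_b$ contributes a member: this is clear if $b\notin B$, and follows from $M_s\models\Box_b\bigvee\exists_a\Phi_b$ if $b\in B$. So the union is an $a$-refinement, and $M_s$ satisfies the left-hand side.
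\end{proof}

\section{Axiomatization $\RML$}\label{sec:rml}

\begin{definition}[Axiomatization $\RML$ \cite{rml}]
The axioms are all instances of
\[ \begin{array}{rl}
{\bf Prop} & \text{propositional tautologies}\\
{\bf K} & \Box_a(\phi\imp\psi)\imp(\Box_a\phi\imp\Box_a\psi)\\
{\bf R} & \forall_a(\phi\imp\psi)\imp(\forall_a\phi\imp\forall_a\psi)\\
{\bf RProp} & \forall_a p\eq p \quad\text{and}\quad \forall_a\neg p\eq\neg p \qquad (p\in P)\\
{\bf RK} & \exists_a\nabla_a\Phi\eq\bigwedge\Dia_a\exists_a\Phi\\
{\bf RKmulti} & \exists_a\nabla_b\Phi\eq\nabla_b\exists_a\Phi \qquad (b\neq a)\\
{\bf RKconj} & \exists_a\bigwedge_{b\in B}\nabla_b\Phi_b\eq\bigwedge_{b\in B}\exists_a\nabla_b\Phi_b \qquad (B\subseteq A).
\end{array} \]
The rules are modus ponens {\bf MP} and the necessitation rules {\bf NecK} (from $\phi$ infer $\Box_a\phi$) and {\bf NecR} (from $\phi$ infer $\forall_a\phi$). We write $\vdash\phi$ if $\phi$ is derivable.
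\end{definition}

\subsection{Soundness}

\begin{theorem}\label{thm:sound}
Every derivable formula is valid.
\end{theorem}
\begin{proof}
The axioms {\bf RK} and {\bf RKmulti} are Proposition~\ref{prop:cover} for a singleton $B$. By the same proposition, both sides of {\bf RKconj} are equivalent to $\bigwedge_{b\in B}\nabla^a_b\exists_a\Phi_b$. Axiom {\bf RProp} follows from {\bf atoms} and the reflexivity of $\succeq_a$. The remaining axioms and rules are sound for any operators that quantify universally over a relation.
\end{proof}

\subsection{Completeness}

In this subsection we identify provably equivalent formulas, so that $\phi=\psi$ means $\vdash\phi\eq\psi$. The formulas then form a Boolean algebra, ordered by provable implication. Both $\Box_a$ and $\forall_a$ have a distribution axiom and a necessitation rule. As usual, it follows that $\Dia_a$ and $\exists_a$ are well defined on this algebra, that they preserve $\bot$ and $\vee$, and that $\vdash(\forall_a\phi\wedge\exists_a\psi)\imp\exists_a(\phi\wedge\psi)$.

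\begin{lemma}\label{lem:step}
If $\pi$ is a conjunction of literals and $B\subseteq A$, then
\[ \exists_a\Big(\pi\wedge\bigwedge_{b\in B}\nabla_b\Phi_b\Big) \;=\; \pi\wedge\bigwedge_{b\in B}\nabla^a_b\,\exists_a\Phi_b . \]
\end{lemma}
\begin{proof}
For a literal $\ell$, {\bf RProp} gives $\forall_a\ell=\ell=\exists_a\ell$, and hence $\exists_a(\ell\wedge\psi)=\ell\wedge\exists_a\psi$. Take the literals of $\pi$ out one at a time, and apply {\bf RKconj}, {\bf RK} and {\bf RKmulti}. (For $B=\emptyset$, note that $\exists_a\top=\exists_a p\vee\exists_a\neg p=\top$.)
\end{proof}

Fix a finite set $Q\subseteq P$. Let $\BA_0$ be the Boolean subalgebra generated by $Q$, and let $\BA_{n+1}$ be generated by $Q$ and all $\Dia_b\beta$ with $b\in A$ and $\beta\in\BA_n$. By induction, these algebras are finite and form an increasing chain. An \emph{$n$-type} is a minimal element of $\BA_n\setminus\{\bot\}$. As in any finite Boolean algebra, the $n$-types are pairwise disjoint, and every element of $\BA_n$ is the disjunction of the $n$-types below it. Moreover, given any set of generators, each type is a conjunction that takes every generator either positively or negatively. We use $\pi$ for such a conjunction over $Q$.

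\begin{proposition}\label{prop:main}
For every $n$, the algebra $\BA_n$ is closed under every $\exists_a$, and every $n$-type is satisfiable.
\end{proposition}
\begin{proof}
We use induction on $n$. Since $\exists_a$ preserves finite disjunctions, closure need only be checked on types. A $0$-type is of the form $\pi$. It holds in a one-state model, and $\exists_a\pi=\pi$ by Lemma~\ref{lem:step}.

Let $\sigma$ be an $(n+1)$-type. Since $\Dia_b$ preserves finite disjunctions, $\BA_{n+1}$ is generated by $Q$ and the $\Dia_b\tau$ with $\tau$ an $n$-type. So there are sets $\Phi_b$ of $n$-types such that
\[ \sigma \;=\; \pi\wedge\bigwedge_{b\in A}\Big(\bigwedge_{\tau\in\Phi_b}\Dia_b\tau\;\wedge\bigwedge_{\tau\notin\Phi_b}\Box_b\neg\tau\Big) \;=\; \pi\wedge\bigwedge_{b\in A}\nabla_b\Phi_b . \]
The second equality holds because the $n$-types partition $\top$, so that $\bigwedge_{\tau\notin\Phi_b}\neg\tau=\bigvee\Phi_b$.

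By Lemma~\ref{lem:step}, $\exists_a\sigma=\pi\wedge\bigwedge_{b\in A}\nabla^a_b\exists_a\Phi_b$. This lies in $\BA_{n+1}$, because $\exists_a\Phi_b\subseteq\BA_n$ by the induction hypothesis. The induction hypothesis also gives a pointed model for each $\tau\in\Phi_b$. Let these form $\Fam_b$, and glue the families under a root that satisfies $\pi$. The root satisfies $\sigma$.
\end{proof}

\begin{theorem}\label{thm:main}
The axiomatization $\RML$ is sound and complete for refinement modal logic.
\end{theorem}
\begin{proof}
Soundness is Theorem~\ref{thm:sound}. Suppose that $\nvdash\phi$, and let $Q$ contain the variables of $\phi$. The union of the $\BA_n$ contains $Q$ and is closed under $\neg$, $\wedge$, $\Dia_a$ and, by Proposition~\ref{prop:main}, $\exists_a$. So $\neg\phi$ lies in some $\BA_n$. As $\neg\phi\neq\bot$, there is an $n$-type $\tau$ with $\vdash\tau\imp\neg\phi$. By Proposition~\ref{prop:main} the type $\tau$ has a model, and by soundness $\phi$ is false in it.
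\end{proof}

The proof also shows that a formula with at most $n$ nested boxes lies in $\BA_n$. So its quantifiers can be eliminated without increasing its modal depth.

\section{Axiomatization $\RML^\mu$}\label{sec:mu}

We add fixed-point variables $x$, and formulas $\mu x.\phi$ in which $x$ occurs only positively in $\phi$. As in \cite{rml}, the valuation interprets the new variables too, and refinements preserve them. The formula $\mu x.\phi$ denotes the intersection of the \emph{prefixed points} of $\phi$: the sets $T$ that contain every state where $\phi$ is true when $x$ denotes $T$. Its dual is $\nu x.\phi$, and $\eta$ stands for $\mu$ or $\nu$. The \emph{disjunctive formulas} are given by
\[ \delta ::= x \mid (\delta\vee\delta) \mid \pi\wedge\bigwedge_{b\in B}\nabla_b\Phi_b \mid \eta x.\delta . \]
Here $\pi$ is any propositional formula, $B\subseteq A$, each $\Phi_b$ is a finite set of disjunctive formulas, and $\eta x$ may not bind an occurrence of $x$ in a propositional part $\pi$. We write $\delta^a$ for the result of replacing every $\nabla_b$ in $\delta$ by $\nabla^a_b$.

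\begin{definition}[Axiomatization $\RML^\mu$]
Take $\RML$ over the extended language, with {\bf RProp} also for fixed-point variables, and add
\[ \begin{array}{rll}
{\bf F1} & \phi[\mu x.\phi\backslash x]\imp\mu x.\phi & \phi\text{ quantifier-free}\\
{\bf F2} & \text{from }\phi[\psi\backslash x]\imp\psi\text{ infer }\mu x.\phi\imp\psi & \phi,\psi\text{ quantifier-free}\\
{\bf RE} & \text{from }\phi\eq\psi\text{ infer }\eta x.\phi\eq\eta x.\psi & x\text{ positive in }\phi,\psi\\
{\bf R}^\eta & \exists_a\eta x.\delta\eq\eta x.\exists_a\delta & \eta x.\delta\text{ disjunctive.}
\end{array} \]
Here $\phi[\psi\backslash x]$ is the substitution of $\psi$ for $x$, avoiding capture.
\end{definition}

\begin{remark}
The completeness proof in \cite[Section 6]{rml} uses {\bf RE} and $\exists x\eq x$ without listing them. Apart from this, and from allowing several agents, we depart from the system printed there in two respects. Both changes are forced, already for one agent.

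First, ${\bf R}^\eta$ is printed with $\forall$, although it is proved and used with $\exists$. The $\forall$ form fails for a disjunctive $\delta$ equivalent to $\Box x\vee\Dia\Dia\top$, such as $\nabla\emptyset\vee\nabla\{x\}\vee\nabla\{\nabla\{\top\},\top\}$. Indeed $\mu x.\delta$ is valid, and hence so is $\forall\mu x.\delta$. But a refinement can cut all paths after one step, so $\forall\delta$ is equivalent to $\Box x$. Therefore $\mu x.\forall\delta$ is false at a state with a loop.

Second, {\bf F1} and {\bf F2} are printed without restriction. But $\theta=\mu x.(\Box\bot\vee\exists x)$ is equivalent to $\Box\bot$, and $\exists\Box\bot$ is valid. So the instance $(\Box\bot\vee\exists\theta)\imp\theta$ of {\bf F1} is false at every state with a successor.
\end{remark}

\subsection{Soundness}

Let $\delta$ be disjunctive, with its bound variables renamed to be distinct from each other and from its free variables. The \emph{evaluation game} $\Gm(\delta,M)$ is played by Verifier and Refuter on pairs $(\psi,u)$ of a subformula and a state.
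\begin{itemize}
\item At a disjunction, Verifier chooses a disjunct. At $\eta x.\psi$, and at its bound variable $x$, play passes to $\psi$. These moves do not change the state.
\item At a free variable the play ends, and Verifier wins iff the variable is true at $u$.
\item At a \emph{cover position} $(\pi\wedge\bigwedge_{b\in B}\nabla_b\Phi_b,\,u)$, Verifier loses if $\pi$ is false at $u$. Otherwise she gives, for each $b\in B$, a relation $C_b\subseteq\Phi_b\times uR_b$ in which every member of $\Phi_b$ and every member of $uR_b$ occurs. Refuter chooses the next position from one of the $C_b$.
\end{itemize}
A player who cannot move loses. Verifier wins an infinite play iff the outermost variable that is visited infinitely often is bound by $\nu$. The game $\Gm^a(\delta,M)$ is the same, except that the members of $uR_a$ need not all occur in $C_a$.

We use the standard adequacy theorem for evaluation games, and the positional determinacy of parity games \cite{ej,venema}, in the following form. \emph{Verifier has a winning strategy from $(\delta,s)$ in $\Gm(\delta,M)$ iff $M_s\models\delta$, and in $\Gm^a(\delta,M)$ iff $M_s\models\delta^a$. Such a strategy can be taken to depend on the current position only.} We have merely merged the usual moves through a cover: $C_b$ lists Verifier's replies to all challenges to its box and its diamonds.

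\begin{proposition}\label{prop:df}
For every disjunctive $\delta$, the formula $\exists_a\delta\eq\delta^a$ is valid.
\end{proposition}
\begin{proof}
Let $Z$ witness $M_s\succeq_a N_t$, where $N_t\models\delta$. Verifier plays $\Gm^a(\delta,M)$ while following a winning strategy in a parallel play of $\Gm(\delta,N)$. She keeps the two positions of the form $(\psi,u)$ and $(\psi,v)$ with $uZv$, and copies the choices of disjuncts. When her strategy gives $C_b$ in $N$, she plays in $M$
\[ \{(\chi,u')\in\Phi_b\times uR^M_b \mid u'Zv'\text{ for some }(\chi,v')\in C_b\}. \]
Every $\chi\in\Phi_b$ occurs by {\bf back}, and for $b\neq a$ every $u'\in uR^M_b$ occurs by {\bf forth}. Refuter's choice $(\chi,u')$ is matched by a corresponding $(\chi,v')$. The two plays pass through the same formulas, at states with the same valuations. So she wins, and $M_s\models\delta^a$.

Conversely, let $f$ be a positional winning strategy from $(\delta,s)$ in $\Gm^a(\delta,M)$, and let $W$ be the set of positions that can be reached when she follows $f$. Form $N$ by adding the members of $W$ to $M$ as new states. A new state $w=(\psi,u)$ has the valuation of $u$. To find its successors, follow $f$ from $w$ to the first cover position. If there is one, and $f$ gives $(C_b)_{b\in B}$ there, put $wR^N_b=C_b$ for $b\in B$. If $b\notin B$, or no cover position is reached, put $wR^N_b=uR^M_b$. Relate each state $u$ of $M$ to itself and to all $(\psi,u)\in W$. The conditions on the $C_b$ make this an $a$-refinement from $M$ to $N$.

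Verifier wins $\Gm(\delta,N)$ from the formula $\delta$ at the state $(\delta,s)$, as follows. From a formula $\psi$ at a state $w=(\psi,u)$, she chooses the disjuncts that $f$ chooses at $u$. If she reaches a cover position, she plays the relations $\{(\chi,(\chi,u'))\mid(\chi,u')\in C_b\}$. These are legal because $wR^N_b=C_b$, and Refuter's choice again leaves a formula $\chi$ at a state $(\chi,u')$. Every resulting play has the same formulas and valuations as a play according to $f$, so she wins it. Hence $N_{(\delta,s)}\models\delta$ and $M_s\models\exists_a\delta$.
\end{proof}

\begin{theorem}\label{thm:soundmu}
The axiomatization $\RML^\mu$ is sound.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:gen} extends to $\mu x.\phi$. Indeed, by the induction hypothesis, a prefixed point in $N$ restricts to one in $M$, and a prefixed point in $M$ becomes one in $N$ when all states outside $M$ are added. So the proofs of Proposition~\ref{prop:cover} and Theorem~\ref{thm:sound} apply unchanged. The soundness of {\bf F1} and {\bf F2} is standard, and that of {\bf RE} is immediate. Finally, apply Proposition~\ref{prop:df} to $\eta x.\delta$ and to $\delta$. It shows that both sides of ${\bf R}^\eta$ are equivalent to $\eta x.\delta^a$.
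\end{proof}

\subsection{Completeness}

Here we follow \cite{rml}, and use the same two theorems about quantifier-free formulas.
\begin{itemize}
\item Every valid one is derivable from {\bf Prop}, {\bf K}, {\bf F1}, {\bf MP}, {\bf NecK} and {\bf F2} \cite{wal}.
\item Every one is equivalent to a disjunctive formula whose propositional parts are conjunctions of literals \cite{jw}. The construction takes these literals from the negation normal form of the given formula. It therefore \emph{preserves polarity}: a free variable that occurs only positively, or only negatively, still does so afterwards.
\end{itemize}

\begin{theorem}
For any finite set of agents, $\RML^\mu$ is sound and complete for the refinement $\mu$-calculus.
\end{theorem}
\begin{proof}
For a disjunctive $\delta$ of the kind just described, $\vdash\exists_a\delta\eq\delta^a$ follows by induction on $\delta$. The four cases use {\bf RProp}, distribution over $\vee$, Lemma~\ref{lem:step}, and ${\bf R}^\eta$ with {\bf RE}.

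Next, every formula $\phi$ is provably equivalent to a quantifier-free $\phi'$, with polarity preserved. This is an induction on $\phi$, with $\forall_a$ read as $\neg\exists_a\neg$. For $\mu x.\psi$ take $\mu x.\psi'$ and use {\bf RE}. For $\exists_a\psi$ take $\delta^a$, where $\delta$ is a disjunctive form of $\psi'$; the equivalence $\psi'\eq\delta$ is valid and quantifier-free, hence derivable. The other cases are immediate. If $\phi$ is valid, then so is $\phi'$, by Theorem~\ref{thm:soundmu}. So $\phi'$ is derivable, and therefore so is $\phi$.
\end{proof}

\section{Conclusions and perspectives}

\paragraph{Conclusions}
The soundness and completeness of $\RML$ rest on two facts. Pointed models can be glued under a new root, and the atoms of the algebras $\BA_n$ are conjunctions of literals and covers. For fixed points, the refinement quantifier acts on a disjunctive formula by deleting the boxes of its $a$-covers, and a winning strategy supplies the refinement.

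\paragraph{Further research}
Gluing does not preserve classes of models such as $\mathcal S5$, so the proof does not cover refinement epistemic logics as it stands. It would be interesting to know for which classes a modified gluing keeps the algebras $\BA_n$ closed under the quantifiers.

\begin{thebibliography}{99}

\bibitem{alg}
Z.~Bakhtiari, H.~van Ditmarsch, and S.~Frittella.
Algebraic semantics of refinement modal logic.
In \emph{Advances in Modal Logic 11}. College Publications, 2016.

\bibitem{rml}
L.~Bozzelli, H.~van Ditmarsch, T.~French, J.~Hales, and S.~Pinchinat.
Refinement modal logic.
\emph{Information and Computation}, 239:303--339, 2014.
Our references and remarks concern the text of arXiv:1202.3538.

\bibitem{dh}
G.~D'Agostino and M.~Hollenberg.
Logical questions concerning the $\mu$-calculus: interpolation, Lyndon and {\L}o\'s--Tarski.
\emph{Journal of Symbolic Logic}, 65(1):310--332, 2000.

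\bibitem{sim}
H.~van Ditmarsch, T.~French, R.~Galimullin, and L.B.~Kuijer.
Modal logic for simulation, refinement, and mutual ignorance.
In \emph{Proc.\ of TARK 2025}. arXiv:2511.22390.

\bibitem{fel}
H.~van Ditmarsch, T.~French, and S.~Pinchinat.
Future event logic -- axioms and complexity.
In \emph{Advances in Modal Logic 8}, pages 77--99. College Publications, 2010.

\bibitem{ej}
E.A.~Emerson and C.S.~Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{Proc.\ of 32nd FOCS}, pages 368--377. IEEE, 1991.

\bibitem{fang}
L.~Fang, Y.~Liu, and H.~van Ditmarsch.
Forgetting in multi-agent modal logics.
\emph{Artificial Intelligence}, 266:51--80, 2019.

\bibitem{fine}
K.~Fine.
Normal forms in modal logic.
\emph{Notre Dame Journal of Formal Logic}, 16(2):229--237, 1975.

\bibitem{ghilardi}
S.~Ghilardi.
An algebraic theory of normal forms.
\emph{Annals of Pure and Applied Logic}, 71(3):189--245, 1995.

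\bibitem{jw}
D.~Janin and I.~Walukiewicz.
Automata for the modal $\mu$-calculus and related results.
In \emph{Proc.\ of 20th MFCS}, LNCS 969, pages 552--562. Springer, 1995.

\bibitem{moss}
L.S.~Moss.
Finite models constructed from canonical formulas.
\emph{Journal of Philosophical Logic}, 36(6):605--640, 2007.

\bibitem{venema}
Y.~Venema.
\emph{Lectures on the modal $\mu$-calculus}.
Lecture notes, University of Amsterdam, 2024.

\bibitem{visser}
A.~Visser.
Uniform interpolation and layered bisimulation.
In \emph{G\"odel '96}, Lecture Notes in Logic 6, pages 139--164. Springer, 1996.

\bibitem{wal}
I.~Walukiewicz.
Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus.
\emph{Information and Computation}, 157:142--182, 2000.

\bibitem{xing}
H.~Xing.
Covariant-contravariant refinement modal $\mu$-calculus.
arXiv:2208.02989, 2022.

\end{thebibliography}

\end{document}
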